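\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IAS}{\mathrm{IAS}}

\title{A Short Proof of the Total Unimodularity\\ Characterization of Circle Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brijder and Traldi proved that a simple graph $G$ is a circle graph exactly when its $3$-matroid $\mathcal{Z}_3(G)$ has a totally transversally unimodular representation, which can then be chosen strict. We give short, self-contained proofs of both implications. For a circle graph, splitting vertices turns the columns of each transversal into columns of a fundamental cycle matrix. For the converse, a parity argument recovers a double occurrence word from the representation, without Bouchet's obstruction theorem or Naji's theorem.
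\end{abstract}

\section{Introduction}

The link between circle graphs and unimodular matrices goes back to Bouchet, who showed that the adjacency matrix of a circle graph has a skew-symmetric signing with all principal minors in $\{-1,0,1\}$ \cite{Buni}. Using his isotropic systems \cite{Biso} and multimatroids \cite{Bmm}, Brijder and Traldi found a stronger property, which characterizes circle graphs \cite{BT22}. We begin with the terminology needed to state it.

Let $G$ be a simple graph with vertex set $V$, where $n=|V|\geq 1$, and with adjacency matrix $A(G)$. The neighborhood of $v$ is written $N(v)$. The $GF(2)$-matrix
\[
\IAS(G)=\begin{pmatrix} I & A(G) & I+A(G)\end{pmatrix}
\]
has three columns for each $v\in V$, which we label $\phi_v$, $\chi_v$, $\psi_v$ from left to right. A set of labels is a \emph{transversal} if it has exactly one label for each vertex, and a \emph{subtransversal} if it has at most one. The \emph{$3$-matroid} $\mathcal{Z}_3(G)$ records the rank $r(S)$ in $\IAS(G)$ of every subtransversal $S$.

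\begin{definition}
A matrix over a field, with the same column labels as $\IAS(G)$, \emph{represents} $\mathcal{Z}_3(G)$ if each subtransversal $S$ has rank $r(S)$ in it. The representation is \emph{strict} if the whole matrix has rank $n$. A real matrix with these labels is \emph{totally transversally unimodular} if the columns of each transversal form a totally unimodular matrix, that is, one with all minors in $\{-1,0,1\}$.
\end{definition}

\begin{theorem}[\cite{BT22}]\label{thm:main}
For a simple graph $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is a circle graph.
\item $\mathcal{Z}_3(G)$ has a strict, totally transversally unimodular representation.
\item $\mathcal{Z}_3(G)$ has a totally transversally unimodular representation.
\end{enumerate}
\end{theorem}

The implication $2\implies 3$ is trivial. The proof of $1\implies 2$ in \cite{BT22} projects closed walks of a $4$-regular graph to the touch-graphs of its circuit partitions. It then transfers cycle spanning sets along these projections, reroutes cycles to verify Ghouila-Houri's criterion for total unimodularity, and identifies the resulting multimatroid by results of Bouchet and Traldi. The implication $3\implies 1$ is taken from \cite{BT20}, where it is derived from Bouchet's characterization of circle graphs by excluded vertex-minors \cite{Bobs}, itself a long and difficult theorem.

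In this paper we prove both implications directly. Section~\ref{sec:cycle} proves $1\implies 2$. The matrix used there is that of \cite{BT22}, but its unimodularity is seen in one step, by splitting vertices. A related idea occurs in the work of Jaeger \cite{J}, who connected circle graphs with the cycle spaces of cubic graphs. Sections~\ref{sec:half} and~\ref{sec:word} prove $3\implies 1$. We show that the vectors $\frac12(\pm\phi_v\pm\chi_v\pm\psi_v)$ formed from the columns of a representation coincide in pairs, and that these coincidences spell out a word for $G$. Only textbook facts are assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Double occurrence words}

A \emph{double occurrence word} on $V$ is a sequence in which every element of $V$ appears twice. In its \emph{interlacement graph}, $u$ and $v$ are adjacent when $u$ appears exactly once between the two occurrences of $v$. The graphs obtained in this way are the \emph{circle graphs}. Concatenating words shows that a disjoint union of circle graphs is a circle graph. Since double occurrence words are the vertex sequences of Eulerian circuits of $4$-regular graphs, this definition agrees with the one in \cite{BT22}.

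\subsection{Flows and total unimodularity}

Let $D$ be a connected directed graph, with loops and parallel edges allowed. Each edge consists of two \emph{half-edges}, its tail and its head. A \emph{flow} assigns integers to the edges so that inflow equals outflow at every vertex. Given a spanning tree $T$ and an edge $e\notin T$, the \emph{fundamental flow} $x^e$ is the unique flow that is $1$ on $e$ and $0$ on the other edges outside $T$. Every flow is an integer combination of the $x^e$. The matrix with rows $x^e$ is the \emph{fundamental cycle matrix} of $D$ with respect to $T$.

We use two standard facts; see \cite[Chapter~19]{S}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:rank} A totally unimodular matrix has the same rank over $\mathbb{R}$ as over $GF(p)$, for every prime $p$.
\item\label{F:cycle} Fundamental cycle matrices are totally unimodular.
\end{enumerate}
The first holds because a nonzero minor is $\pm1$. For the second, delete a row from the incidence matrix of $D$, which is totally unimodular, and write the result as $(B\ \ C)$, with $B$ indexed by $T$. Then $\det B=\pm1$, so the maximal minors of $(I\ \ B^{-1}C)$ lie in $\{-1,0,1\}$. Hence $B^{-1}C$ is totally unimodular, and so is the fundamental cycle matrix $(-(B^{-1}C)^{\mathsf T}\ \ I)$.

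\section{Cycle matrices of words}\label{sec:cycle}

Let $G$ be the interlacement graph of a word $w_1\cdots w_{2n}$. Let $D$ be the directed graph on $V$ with an edge $e_k$ from $w_k$ to $w_{k+1}$ for $1\leq k<2n$. We write $x_k$ for the value of a flow $x$ on $e_k$, and put $x_0=x_{2n}=0$. If the vertex $v$ occupies positions $i<j$ of the word, define linear forms
\[
\phi_v(x)=x_i-x_{i-1},\qquad \chi_v(x)=x_j-x_{i-1},\qquad \psi_v(x)=x_i+x_j .
\]
The edges $e_i$ and $e_j$ leave $v$ and the edge $e_{i-1}$ enters $v$, whenever these edges exist. Thus \emph{each of the three forms is the net outflow through a set of half-edges at $v$}.

Choose a spanning tree $T$ of $D$. It omits $n$ of the $2n-1$ edges. Let $M$ be the $n\times 3n$ matrix whose row for $e\notin T$ lists the values of the $3n$ forms at $x^e$.

\begin{lemma}\label{lem:split}
$M$ is totally transversally unimodular.
\end{lemma}
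\begin{proof}
Fix a transversal $\{t_v \mid v\in V\}$, and let $H_v$ be the set of half-edges at $v$ whose net outflow is $t_v$. Form $D'$ from $D$ by splitting each vertex $v$ into $v'$ and $v''$. Attach $H_v$ to $v'$, attach the other half-edges at $v$ to $v''$, and add an edge $f_v$ from $v''$ to $v'$. A flow $x$ on $D$ extends to a flow on $D'$ by giving $f_v$ the value $t_v(x)$: this balances $v'$, and then $v''$ is balanced because $v$ was.

The edges of $T$ and the edges $f_v$ together form a spanning tree $T'$ of $D'$, which omits the same edges as $T$. So the extension of $x^e$ is the fundamental flow of $e$ with respect to $T'$. Consequently the columns $t_v$ of $M$ are the columns $f_v$ of a fundamental cycle matrix, and \ref{F:cycle} applies.
\end{proof}

\begin{lemma}\label{lem:mod2}
Modulo $2$, the matrix $M$ is row equivalent to $\IAS(G)$.
\end{lemma}
\begin{proof}
For $u\in V$, let $y^u$ be the flow that is $1$ on the closed trail from the first occurrence of $u$ to the second, and $0$ elsewhere. Let $Y$ be the matrix whose row for $u$ lists the values of the forms at $y^u$. The forms $\phi_u,\chi_u,\psi_u$ take the values $1,0,1$ at $y^u$. For $v\neq u$ we have $\phi_v(y^u)=0$, while $\chi_v(y^u)$ and $\psi_v(y^u)$ have the parity of the number of occurrences of $v$ between those of $u$. Thus $Y\equiv\IAS(G)\pmod 2$.

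Each $y^u$ is an integer combination of fundamental flows, so $Y=KM$ for an $n\times n$ integer matrix $K$. As $\IAS(G)$ has rank $n$, the matrix $K$ is invertible modulo $2$.
\end{proof}

This yields the implication $1\implies 2$ of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:forward}
$M$ is a strict, totally transversally unimodular representation of $\mathcal{Z}_3(G)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:split} and \ref{F:rank}, a subtransversal $S$ has the same rank in $M$ over $\mathbb{R}$ as over $GF(2)$. By Lemma~\ref{lem:mod2}, that rank is $r(S)$. Finally, $M$ has $n$ rows and its $n$ columns $\phi_v$ are independent, so it has rank $n$.
\end{proof}

\begin{example}\label{ex:K3}
The word $abcabc$ has interlacement graph $K_3$. For $T=\{e_1,e_2\}$, the fundamental flows are $(1,1,1,0,0)$, $(-1,0,0,1,0)$ and $(0,-1,0,0,1)$, and
\[
M=\bordermatrix{
 & \phi_a&\phi_b&\phi_c&\chi_a&\chi_b&\chi_c&\psi_a&\psi_b&\psi_c\cr
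e_3 & 1&0&0&0&-1&-1&1&1&1\cr
e_4 & -1&1&0&1&1&0&0&0&0\cr
e_5 & 0&-1&1&0&1&1&0&0&0}.
\]
The columns $\phi_b,\chi_b$ contain a minor equal to $2$, but they do not form a subtransversal.
\end{example}

\section{Half-sums in lattices}\label{sec:half}

A \emph{lattice} is a finitely generated torsion-free abelian group. We write $\langle S\rangle$ for the subgroup generated by $S$.

\begin{definition}\label{def:adm}
A finite family of triples $(a_v,b_v,c_v)_{v\in V}$ of vectors in a lattice $\Lambda$ is \emph{admissible} if
\begin{enumerate}[label=(\roman*)]
\item\label{A:even} $a_v+b_v+c_v\in2\Lambda$ for every $v$,
\item\label{A:iso} $\sum_v a_v\wedge b_v=0$ in the exterior square of the $GF(2)$-space $\Lambda/2\Lambda$, and
\item\label{A:uni} $\Lambda/\langle S\rangle$ is torsion-free whenever $S$ is obtained by choosing at most one vector from each triple.
\end{enumerate}
Its \emph{half-sums} are the $8|V|$ vectors $\frac12(\pm a_v\pm b_v\pm c_v)\in\Lambda$, listed with multiplicity.
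\end{definition}

Condition \ref{A:iso} is a form of Bouchet's isotropy condition \cite{Biso}, and \ref{A:uni} expresses unimodularity. By \ref{A:even}, the term $a_v\wedge b_v$ is unchanged if the triple is permuted or signs are changed. In particular, it vanishes if the triple contains $0$.

\begin{lemma}\label{lem:pair}
Every vector occurs an even number of times among the half-sums of an admissible family.
\end{lemma}
\begin{proof}
We work in the group ring $R=GF(2)[\Lambda]$, with monomials $z^x$ for $x\in\Lambda$. This is a ring of Laurent polynomials, hence a domain. The eight half-sums at $v$ are the exponents in the expansion of
\[
P_v=z^{-(a_v+b_v+c_v)/2}\,(1+z^{a_v})(1+z^{b_v})(1+z^{c_v}).
\]
We prove that $P=\sum_vP_v$ is zero by induction on $|V|$, the empty case being trivial.

A triple containing $0$ contributes nothing to $P$ or to the sum in \ref{A:iso}, so it can be deleted. We may therefore assume that all vectors of the family are nonzero. By \ref{A:uni} they are primitive, and so nonzero modulo $2\Lambda$. By \ref{A:even}, each triple then reduces modulo $2\Lambda$ to the three nonzero vectors of a plane. Hence $a_v\wedge b_v\neq0$, and no two vectors in a triple are equal up to sign.

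Let $t$ be a vector of the family. In the lattice $\Lambda/\langle t\rangle$, the triple from which $t$ was taken contains $0$, and the other triples form an admissible family. By induction, $P$ maps to zero in the domain
\[
GF(2)[\Lambda/\langle t\rangle]=R/(1+z^t).
\]
Thus \emph{$1+z^t$ is a prime factor of $P$}. For another vector $t'$ of the family, $1+z^t$ divides $1+z^{t'}$ only if $t'\in\langle t\rangle$, that is, only if $t'=\pm t$.

Suppose that $P\neq0$, and fix an injective homomorphism $\ell\colon\Lambda\to\mathbb{R}$. The \emph{width} of a nonzero element of $R$ is the difference between the largest and smallest values of $\ell$ on its exponents. Widths add under multiplication, since the extreme terms of a product are the products of the extreme terms. Choose $v$ to maximize
\[
\mu=|\ell(a_v)|+|\ell(b_v)|+|\ell(c_v)|.
\]
Every half-sum $x$ has $|\ell(x)|\leq\mu/2$, so $P$ has width at most $\mu$. If the family had a vector $t\notin\{\pm a_v,\pm b_v,\pm c_v\}$, then $P$ would be divisible by
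\[
(1+z^{a_v})(1+z^{b_v})(1+z^{c_v})(1+z^t),
\]
a product of four non-associate primes, whose width is $\mu+|\ell(t)|>\mu$. Hence every triple equals $(a_v,b_v,c_v)$ up to order and signs. Now \ref{A:iso} reads $|V|\,(a_v\wedge b_v)=0$, so $|V|$ is even. But then $P=|V|\,P_v=0$, a contradiction.
\end{proof}

\section{Words induced by a representation}\label{sec:word}

By \ref{F:rank}, a totally transversally unimodular representation of $\mathcal{Z}_3(G)$ is an integer matrix that represents $\mathcal{Z}_3(G)$ modulo every prime. In this section $M$ is any integer matrix with the latter property; it need not be strict. Let $m$ be its number of rows, and let $\phi_v,\chi_v,\psi_v\in\Z^m$ now denote its columns. Put
\[
h_v=\tfrac12(\phi_v+\chi_v+\psi_v),\qquad \Lambda=\Z^m+\sum_{v\in V}\Z h_v .
\]

\begin{lemma}\label{lem:lattice}
Suppose that $G$ is connected.
\begin{enumerate}[label=(\alph*)]
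\item\label{L:a} In $\Lambda/2\Lambda$, the $\phi_v$ are linearly independent, $\chi_v=\sum_{u\in N(v)}\phi_u$, and $\psi_v=\phi_v+\chi_v$.
\item\label{L:b} The family $(\phi_v,\chi_v,\psi_v)_{v\in V}$ is admissible in $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Congruences in this proof are modulo $2\Z^m$. Columns of a binary matrix sum to zero exactly when they form a disjoint union of circuits of its matroid. So a subtransversal sums to zero in $M$ modulo $2$ exactly when it does so in $\IAS(G)$. For every vertex $v$ and every edge $vw$, this gives
\[
\chi_v\equiv\sum_{u\in N(v)}\phi_u,\qquad
\psi_v+\psi_w\equiv\sum_{u\in (N(v)\triangle N(w))\setminus\{v,w\}}\phi_u\equiv\chi_v+\chi_w+\phi_v+\phi_w .
\]
The last congruence says that $2h_v\equiv 2h_w$. As $G$ is connected, it follows that $2\Lambda=2\Z^m\cup(2h_v+2\Z^m)$ for every $v$.

The two equations in \ref{L:a} are now clear. For independence, suppose that $\sum_{u\in X}\phi_u\in2\Lambda$ and $v\in X$. This sum is not in $2\Z^m$, so it is congruent to $2h_v$. Therefore $\psi_v\equiv\chi_v+\sum_{u\in X\setminus\{v\}}\phi_u$, and the transversal $\{\psi_v\}\cup\{\phi_u\mid u\neq v\}$ is dependent modulo $2$. This is impossible: it is independent in $\IAS(G)$, because $I+A(G)$ has ones on its diagonal.

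We turn to \ref{L:b}. Condition \ref{A:even} holds by the definition of $\Lambda$. By \ref{L:a}, the sum $\sum_v\phi_v\wedge\chi_v$ consists of a term $\phi_u\wedge\phi_v+\phi_v\wedge\phi_u=0$ for each edge $uv$, which gives \ref{A:iso}. For \ref{A:uni}, let $S$ be a subtransversal. By \ref{L:a}, it has rank $r(S)$ in $\Lambda/2\Lambda$. For an odd prime $p$ it also has rank $r(S)$ in $\Lambda/p\Lambda\cong\Z^m/p\Z^m$, as $\Z^m$ has index at most $2$ in $\Lambda$. So $(\Lambda/\langle S\rangle)\otimes GF(p)$ has the same dimension $m-r(S)$ for all primes $p$, and a finitely generated abelian group with this property is torsion-free.
\end{proof}

The next theorem gives the implication $3\implies1$, and so completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:converse}
If an integer matrix represents $\mathcal{Z}_3(G)$ modulo every prime, then $G$ is a circle graph.
\end{theorem}
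\begin{proof}
The hypothesis passes to each component of $G$ by keeping only its columns, so we may assume that $G$ is connected. Consider the list $L$ of the $4n$ vectors
\[
h_v,\quad h_v-\phi_v,\quad h_v-\chi_v,\quad h_v-\chi_v-\phi_v\qquad(v\in V).
\]
These vectors and their negatives are the half-sums of the admissible family of Lemma~\ref{lem:lattice}. By Lemma~\ref{lem:pair}, for each $y\neq0$ an even number of entries of $L$ lie in $\{y,-y\}$. Since $L$ has even length, the number of zero entries is even too. As $y$ and $-y$ agree modulo $2\Lambda$, every element of $\Lambda/2\Lambda$ is the image of an even number of entries of $L$.

Form a multigraph on the vertex set $\Lambda/2\Lambda$ with two edges labelled $v$ for each $v\in V$, namely
\[
\{h_v,\ h_v+\phi_v\}\quad\text{and}\quad\{h_v+\chi_v,\ h_v+\chi_v+\phi_v\}.
\]
We have just shown that all its degrees are even, so its edges can be partitioned into closed trails. Read the labels along each trail and concatenate the results. This gives a double occurrence word on $V$.

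Traversing an edge labelled $u$ adds $\phi_u$, and the $\phi_u$ are independent. Hence each label appears an even number of times on a closed trail, and the two edges labelled $v$ lie on the same trail. The segment between them leads from an end of one to an end of the other. So the sum of the $\phi_u$ over the letters $u$ between the two occurrences of $v$ is $\chi_v$ or $\chi_v+\phi_v$. Comparing coefficients in Lemma~\ref{lem:lattice}\ref{L:a}, we find that a letter $u\neq v$ appears there exactly once if and only if $u\in N(v)$. Thus $G$ is the interlacement graph of the word.
\end{proof}

\begin{example}
For the matrix of Example~\ref{ex:K3}, the vectors $h_a,h_b,h_c$ are the unit vectors, and $\Lambda=\Z^3$. The six labelled edges form the closed trail
\[
000\xrightarrow{\,a\,}110\xrightarrow{\,b\,}101\xrightarrow{\,c\,}100\xrightarrow{\,a\,}010\xrightarrow{\,b\,}001\xrightarrow{\,c\,}000,
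\]
which returns the word $abcabc$.
\end{example}

\begin{remark}
The vector $h_v$ modulo $2$ records on which side of each other chord an end of the chord $v$ lies. This is the information carried by the variables in Naji's characterization of circle graphs \cite{N}, whose connection with representations of $\mathcal{Z}_3(G)$ is discussed in \cite{BT20}. A solution of Naji's equations need not come from a chord diagram, and the proof of his theorem by Geelen and Lee \cite{GL} handles such solutions by finding a split of the graph. Here Lemma~\ref{lem:pair} makes that step unnecessary, by using unimodularity. The stronger result of \cite{BT20}, that a representation over a single field of characteristic other than $2$ suffices, is not needed for Theorem~\ref{thm:main} and is not reproved here.
\end{remark}

\end{document}
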